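\documentclass[12pt]{iopart}
\usepackage{iopams}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\def\pf{\par\noindent\emph{Proof.} }
\def\epf{\hfill$\square$\par\medskip}
\def\kb#1#2{|#1\rangle\langle#2|}
\def\ad{\mathop{\mathrm{ad}}\nolimits}
\def\trc{\mathop{\mathrm{tr}}\nolimits}
\def\su{\mathfrak{su}(q)}
\def\slq{\mathfrak{sl}(q)}
\def\cN{\mathcal{N}}
\def\PrYSO{Pr$^{3+}$:Y$_2$SiO$_5$}

\begin{document}

\title{Extracting arbitrarily accurate quantum gates from random systems in nearly optimal time}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The time needed to perform a gate on every ion of an inhomogeneous rare-earth ensemble is determined up to doubly logarithmic factors. All hyperfine levels are kept, one field of bounded amplitude drives all optical transitions, and every level energy and transition strength may vary from ion to ion. Provided that the optical lines are resolved, it is proved that any gate can be performed with worst-case error $\varepsilon$ in a time $\log(1/\varepsilon)\,[\log\log(1/\varepsilon)]^{O(1)}$. A spread in laser intensity alone already forces a time of order $\log(1/\varepsilon)$. The optimal power of $\log(1/\varepsilon)$ is therefore one, however many parameters are uncertain. For sufficiently small spreads the upper bound is extended to interacting ions, and to every controllable finite system whose parameter errors are not a mere change of basis. The results are asymptotic, and they place no limit on the modulation bandwidth.
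\end{abstract}

\section{Introduction}
A spread in the parameters of quantum hardware can be met by calibrating each qubit, or by using pulses that work for all parameter values at once. In rare-earth-ion-doped crystals an ensemble qubit consists of very many slightly different ions, so only the second route is open. Walther \emph{et al} \cite{Walther,Rippe} followed it with the dark state gates of Roos and M\o lmer \cite{Roos}, and obtained arbitrary single-qubit rotations with fidelities between 0.91 and 0.96 in about 18~$\mu$s. They also tried faster, numerically optimized pulses. The broadest of these lost efficiency, which they tentatively attributed to the additional hyperfine levels. Since decoherence grows with the duration of a gate, a basic question is how much time robustness must cost when all levels and all inhomogeneities are included. In this paper we answer that question in the limit of high fidelity.

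Section~\ref{Model} introduces the model of the ions. Section~\ref{Gates} reviews earlier robust pulses and states the main result. The pulses are assembled from a few elementary ones, constructed in Section~\ref{Elementary}, by an iteration described in Section~\ref{Iteration}. The method is applied to ensemble qubits in Section~\ref{Ensemble}, where the lower bound is also proved. Interacting ions and general systems are treated in Section~\ref{Scalability}, and the limitations are discussed in Section~\ref{Summary}.

\section{Rare-earth-ion ensembles}
\label{Model}
An ion has $q$ levels, divided into ground levels $j$ and excited levels $k$. With $\hbar=1$, and in the rotating wave approximation for the optical carrier only, its Hamiltonian is
\begin{equation}\label{ion}
H=D+u(t)V+\bar u(t)V^\dagger,\qquad V=\sum_{k,j}v_{kj}e^{i\beta_{kj}}\kb{k}{j}.
\end{equation}
Here $D$ is the traceless diagonal matrix of level energies, and the laser envelope obeys $|u|\le\Omega$. The carrier is placed below all lines, so that $\omega_{kj}=E_k-E_j>0$. The phases $\beta_{kj}$ are fixed. The energies and the strengths $v_{kj}>0$ form a vector $\lambda\in\mathbb{R}^m$, about which we know only that it lies in a compact set $K$. For \PrYSO\ we have $q=6$ and $m=5+9=14$. This covers optical and hyperfine broadening, the beam profile and uncertain oscillator strengths. Light shifts and off-resonant excitation are contained in (\ref{ion}).

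We call the lines \emph{resolved} if the sets $I_{kj}=\{\omega_{kj}(\lambda):\lambda\in K\}$ are pairwise disjoint. The splittings quoted in \cite{Walther} put the nine Pr lines at relative frequencies 0, 4.6, 9.4, 10.2, 14.8, 19.6, 27.5, 32.1 and 36.9~MHz. They are thus resolved when each varies by less than $\pm0.4$~MHz, to be compared with a qubit width of 170~kHz \cite{Yan}. The strengths may vary by any finite factor.

A \emph{target} is a gate $G(\lambda)=e^{f(\lambda)}$, where $f$ takes values in $\su$ and is real-analytic near $K$. Every constant gate is a target, and so is a choice of different gates for separate frequency channels. A pulse with propagator $U$ has the error
\begin{equation}
\varepsilon=\sup_{\lambda\in K}\ \min_{|\zeta|=1}\|U(\lambda)-\zeta G(\lambda)\|
\end{equation}
in operator norm. The fidelity is then at least $1-\varepsilon^2$ for every ion and every input state, leakage included. We write $b=\log(1/\varepsilon)$.

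\section{Qubit gate operations}
\label{Gates}
\subsection{Earlier robust pulses}
Dark state gates compensate optical detuning and intensity errors in a three-level model, but leave an error from hyperfine broadening \cite{Tordrup}. Later experiments on Pr ensembles reached fidelities of 97--98\% for transfers from a known initial state \cite{Yan}, and simulations for single Eu ions give gate errors of $2.1\times10^{-4}$ \cite{Kinos}. These are results for particular pulses.

As for arbitrary accuracy, Li and Khaneja showed that it can be reached in two-level ensembles, because commutators generate polynomials in the unknown parameters \cite{Li}. Chirped pulses robustly permute the populations of multi-level ensembles, without controlling the phases \cite{Leghtas,Liang}. For a resonant two-level system with an amplitude error only, Low, Yoder and Chuang improved the sequences of \cite{Brown} to the optimal length, linear in $b$ \cite{Low}. A detuning makes the problem harder, since a pulse can no longer be undone by reversing the field. The nested NOT gates of Jones correct both errors, with nine times as many pulses for each tripling of the order \cite{Jones}, which corresponds to a length $b^2$. Concatenated dynamically corrected gates have a length exponential in the order \cite{Khodjasteh}, and recent work on several simultaneous errors treats fixed orders \cite{Tonchev,Hao}.

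The closest general results known to us are those of Chen \cite{Chen}, for an unknown gate of fixed duration interleaved with control gates. With exact controls, the unknown gate can be inverted with $O(b)$ calls, and an analytic function of its $m$ parameters can be implemented with $O(b^m)$ calls. When the controls have small static errors too, each is corrected, up to a common change of basis, at a cost $b^{O(\log q)}$. In (\ref{ion}) no exact control gates are given.

\subsection{Gates of nearly optimal duration}
\begin{theorem}\label{main}
Let the lines be resolved and let $\Omega>0$. For every target there is a constant $C$ such that, for all sufficiently small $\varepsilon$, some pulse with $|u|\le\Omega$ has error at most $\varepsilon$ and duration
\begin{equation}\label{upper}
T\le C\,b\,(\log b)^{5m+6}.
\end{equation}
Conversely, suppose that $K$ contains a segment along which only the overall strength of $V$ varies, and that $G$ is constant and not diagonal. Then every pulse with error at most $\varepsilon$ has $T\ge cb-C$, for some $c>0$.
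\end{theorem}
The shortest duration is thus $b^{1+o(1)}$. To our knowledge this is new even for a two-level system with simultaneous detuning and amplitude errors.

The construction uses two time scales. A very short \emph{probe} pulse can produce a small rotation with a complicated dependence on $\lambda$. It also produces an unwanted evolution, which is undone adiabatically in a time close to $b$. Each probe corrects a whole block of Fourier components of the error, so the number of slow operations is only a power of $\log b$.

\subsection{General setting}
It is convenient to treat any Hamiltonian
\begin{equation}\label{general}
H=H_0(\lambda)+\sum_{a\ge1}u_a(t)H_a(\lambda),\qquad |u|\le\Omega,
\end{equation}
with finitely many real controls and traceless Hermitian $q\times q$ matrices $H_a$ that are polynomial in $\lambda$. Put $h_0=-iH_0$, $h_a=-i(H_0+\Omega H_a)$ and $x=h_1-h_0$. Each $e^{th_a}$ with $t\ge0$ is the propagator of an allowed pulse. A \emph{word} is a product of the operators $\ad h_a=[h_a,\,\cdot\,]$, acting on the space $\slq$ of dimension $d=q^2-1$.

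A \emph{neighbourhood} $\cN$ consists of all complex $\lambda$ within some positive distance of $K$, and $\|\cdot\|_\cN$ is the supremum norm there. A \emph{generator} is a traceless holomorphic matrix function with $f(\bar\lambda)=-f(\lambda)^\dagger$. We fix a large integer $n$. Positive constants $C$ and $c$ may change from line to line. They may depend on the system, the target and the chosen neighbourhoods, but not on $n$ or on the running parameters $g$, $s$, $k$ below.

A $\lambda$-dependent unitary is \emph{cheap} if a pulse of duration at most $Cn\log n$ implements it with error at most $Ce^{-n}$. Errors add under multiplication, so a product of boundedly many cheap gates is cheap. We use two conditions.
\begin{itemize}
\item[(A)] At each point of $K$ the $h_a$ generate $\su$, and $x\ne0$. There is a finite list $z(\lambda)$ of traces of words that is injective on $K$ and has injective differential there.
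\item[(B)] Some fixed pulse has a propagator $F(\lambda)$ with distinct eigenvalues on $K$ and with an orthonormal eigenbasis that is real-analytic near $K$. Each permutation of its eigenlines is performed by some cheap gate, with unrestricted phases.
\end{itemize}
\begin{proposition}\label{prop}
Under (A) and (B), the bound (\ref{upper}) holds for every target.
\end{proposition}
This is proved in the next two sections.

\section{Elementary pulses}
\label{Elementary}
\subsection{Adiabatic transfers and inverses}
We first need a discrete adiabatic theorem with exponential accuracy. The proof follows Neishtadt's averaging method \cite{Neishtadt}.

\begin{lemma}\label{adiabatic}
Let $\Phi(\theta)$ be holomorphic and bounded by $C_0$ for $|\theta|<2$. For $\theta\in[0,1]$ let it be unitary, with eigenvalues at least $c_0$ apart. For large $n$ there are $\theta_1,\dots,\theta_N\in[0,1]$, with $N\le Cn\log n$ and depending only on $n,q,c_0,C_0$, such that $\Phi(\theta_N)\cdots\Phi(\theta_1)$ is within $e^{-n}$ of a unitary that takes each eigenline of $\Phi(0)$ to its continuation at $\theta=1$.
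\end{lemma}
\pf
Parallel transport of the eigenvectors gives a diagonalizing matrix $S(\theta)$, unitary on $[0,1]$. It is holomorphic and uniformly bounded, as is its inverse, in a fixed complex region around $[0,1]$. Put $\theta(t)=(1+\tanh\sinh t)/2$. For a small fixed $\rho<1/2$, this function maps the strip $|\mathrm{Im}\,t|\le2\rho$ into that region. We regard $S$ and $\Phi$ as functions of $t$.

Take the step $\eta=\rho/(4Ln)$, where $L$ is a large constant. Let $t_*=\log n+O(1)$ be a multiple of $\eta$ so large that $\theta$ is within $e^{-2n}$ of 0 or 1 in the part of the strip where $|\mathrm{Re}\,t|\ge t_*-1$. We use the points $t=-t_*,-t_*+\eta,\dots,t_*-\eta$. Apart from the end factors $S(t_*)$ and $S(-t_*)^{-1}$, the product of the $\Phi(t)$ is the product of the matrices $\Phi_0(t)=S(t+\eta)^{-1}\Phi(t)S(t)$.

Split $\Phi_l=\Lambda_l+R_l$ into its diagonal and off-diagonal parts. Let $Y_l$ be the off-diagonal solution of $[\Lambda_l,Y_l]=-R_l$, so that $\|Y_l\|\le C\|R_l\|$, and put
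\[
\Phi_{l+1}(t)=(1+Y_l(t+\eta))^{-1}\,\Phi_l(t)\,(1+Y_l(t)).
\]
For real $t_0$, let $r_l(t_0)$ be the supremum of $\|R_l\|$ on the disc of radius $\rho-lL\eta$ about $t_0$. Then $r_0\le C\eta$ everywhere, and $r_0(\pm t_*)\le Ce^{-2n}$. On the next smaller disc,
\[
\Phi_{l+1}(t)-\Lambda_l(t)=(Y_l(t)-Y_l(t+\eta))\Lambda_l(t)+O(r_l^2),
\]
which by Cauchy's estimate has norm at most $C(L^{-1}+r_l)r_l$. For large $L$ and $n$ we get $r_{l+1}\le r_l/2$. The diagonal changes by $O(\eta)$ in total, so its entries stay separated.

After $3n$ steps the off-diagonal part is $O(e^{-2n})$. The accumulated change of basis is bounded everywhere, and it is $1+O(e^{-2n})$ at $\pm t_*$. All partial products of $\Phi_{3n}$ are bounded, because those of $\Phi$ are unitary. Dropping the off-diagonal parts therefore changes the product by $O(Ne^{-2n})$. The original product thus equals $S|_{\theta=1}\,\Lambda\,S|_{\theta=0}^{-1}+O(Ne^{-2n})$ with $\Lambda$ diagonal, and $\Lambda$ may be made unitary within the same error.
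\epf

Permutations allow us to run pulses backwards. The identity behind this is that a $q$-cycle has a scalar $q$th power. Chen \cite{Chen} inverts a gate through such a $q$th power, using exact controls.

\begin{lemma}\label{inverse}
Assume (B). The inverse of a cheap gate that permutes the eigenlines of $F$ by a fixed permutation is cheap. There is also an $\ell_0>0$ with the following property. If $B$ is the propagator of a pulse of duration at most $\ell_0$, then $B^{-1}$ is cheap. If $\Lambda_B$ is the gate that is diagonal in the eigenbasis of $F$ and has the corresponding eigenvalues of $FB$, then $\Lambda_B^k$, $k\in\mathbb{Z}$, can be implemented with error $Ce^{-n}$ in time $C(n\log n+|k|)$.
\end{lemma}
\pf
If $M$ permutes the eigenlines, choose a cheap $M'$ such that $M'M$ permutes them in a single $q$-cycle. Whatever the phases, $(M'M)^q$ is a scalar. Hence $M^{-1}$ equals $(M'M)^{q-1}M'$ up to a global phase.

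Let $B(\theta)$ be the propagator of the given pulse with all durations multiplied by $\theta$. For small $\ell_0$, Lemma~\ref{adiabatic} applies to $FB(\theta)$ and $FB(1-\theta)$ with uniform constants. It gives cheap gates $U_\uparrow$ and $U_\downarrow$ such that $FBU_\uparrow=U_\uparrow\Lambda_B$ and $U_\downarrow U_\uparrow$ is diagonal. Then $U_\uparrow^{-1}=(U_\downarrow U_\uparrow)^{-1}U_\downarrow$ is cheap. For $k\ge0$ we use $\Lambda_B^k=U_\uparrow^{-1}(FB)^kU_\uparrow$, and the $q$-cycle identity gives the negative powers. Finally, $B^{-1}=U_\uparrow\Lambda_B^{-1}U_\uparrow^{-1}F$.
\epf

\subsection{Probe pulses}
The next lemma is a quantitative form of the commutator argument of \cite{Li}. It uses Ple\'sniak's uniform version of the Bernstein--Walsh--Siciak theorem, see \cite{Pierzchala}. This states that, for a polynomially convex compact subset $L$ of an open set $O$ in complex space, there are $C,c>0$ such that every holomorphic function bounded by 1 on $O$ is within $Ce^{-cl}$ on $L$ of a polynomial of degree at most $l$. We recall that a compact real set has arbitrarily small polynomially convex compact neighbourhoods.

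\begin{lemma}\label{words}
Assume (A). For every $\cN$ there is an $\cN_1\subset\cN$ with the following property. For every $g\ge1$ and every generator with $\|f\|_\cN\le1$, there is a real combination $w$ of words of length at most $Cg$, with absolute coefficient sum at most $e^{Cg}$, such that $\|f-wx\|_{\cN_1}\le e^{-g}$.
\end{lemma}
\pf
The adjoint representation is irreducible, so by Burnside's theorem the words span all operators on $\slq$ at each point of $K$. For such operators consider the Capelli polynomial
\[
\mathcal{C}(X;Y)=\sum_\pi\mathrm{sgn}(\pi)\,Y_0X_{\pi(1)}Y_1\cdots X_{\pi(d^2)}Y_{d^2}.
\]
Take the $X_i$ to be the $d^2$ matrix units, and the $Y_i$ to be matrix units that link them in one order only. This produces any desired matrix unit. By multilinearity and compactness, there are therefore finitely many values $\mathcal{C}_i$, with words as arguments, such that the generators $b_i=\mathcal{C}_ix$ span $\su$ at each point of $K$. The operator $\Gamma=\sum_ib_i\trc(b_i\,\cdot\,)$ is negative definite on $K$, and hence invertible near $K$. So $f=\sum_if_ib_i$, where the functions $f_i=\trc(b_i\Gamma^{-1}f)$ are holomorphic and bounded by $C$ on a fixed neighbourhood.

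By (A), $z$ is a real-analytic embedding near $K$. Projection onto its image gives a left inverse, which extends holomorphically to a complex open set around $z(K)$. We may thus regard the $f_i$ as holomorphic functions on that set. The quoted theorem approximates them within $ce^{-g}$, on a fixed compact set $L$ with $z(K)$ in its interior, by polynomials in $z$ of degree at most $Cg$. These polynomials are bounded on $L$, so their coefficient sums are at most $e^{Cg}$. Choose $\cN_1$ small enough that $z(\cN_1)\subset L$.

It remains to multiply by traces. As $\mathcal{C}$ is alternating in $d^2$ arguments from a space of dimension $d^2$, and left multiplication by $A$ has trace $d\trc A$ on that space, we have Razmyslov's identity \cite{Razmyslov}
\[
d\,(\trc A)\,\mathcal{C}(X;Y)=\sum_i\mathcal{C}(X_1,\dots,AX_i,\dots,X_{d^2};Y).
\]
By iteration, a monomial of degree $l$ in $z$ times $\mathcal{C}_i$ is a combination of words of length at most $C(l+1)$, with coefficient sum at most $C^{l+1}$. This gives $w$. Since $f$ is a generator, taking the real parts of the coefficients does not increase the error.
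\epf

All these commutators can be made available in one short pulse. A \emph{slot} is a marked field-free segment of a pulse.

\begin{lemma}\label{probe}
Assume (A). For every $\cN$ there are $\cN'$ and $C_1$ such that, for every large $g$, there is a pulse with slots, of duration at most $C/g$ and with propagator $B$, that has the following property. For every generator with $\|f\|_\cN\le e^{-C_1g\log g}$, allowed constant fields can be placed in the slots so that the new propagator $B_f$ obeys
\begin{equation}\label{probeeq}
\|B^{-1}B_f-1-f\|_{\cN'}\le e^{-g}\|f\|_\cN.
\end{equation}
\end{lemma}
\pf
We work in the real Hilbert space of generators that are square integrable on $\cN_1$. Its norm bounds the supremum norm on a smaller $\cN'$, up to a constant. Let $B_t$ be the propagator up to time $t$. For a pulse of duration at most 1, the fields $u_1=c_j\Omega$ in the slots give
\begin{equation}\label{dyson}
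\fl\qquad B^{-1}B_f=1+\sum_jc_jy_j+O\Big(\big(\sum_j|c_j|\big)^2\Big),\qquad y_j=\int_{\mathrm{slot}\ j}B_t^{-1}xB_t\,dt,
\end{equation}
uniformly on $\cN$. We build the pulse one slot at a time, from segments no longer than $\tau=g^{-m-4}$.

\emph{Adding a slot.} Let $B$ be the propagator so far. Suppose that $\|\xi\|\le1$ and that $\langle\xi,f\rangle\ge e^{-g}$ for some $f$ with $\|f\|_\cN\le1$. We claim that at most $Cg$ segments can be appended, the last being a slot, such that its vector $y$ obeys $|\langle\xi,y\rangle|\ge\gamma$. Here $\gamma=\tau^{C_2g}$ for a constant $C_2$.

Put $\mathcal{L}(Z)=\langle\xi,B^{-1}ZB\rangle$. Lemma~\ref{words}, applied to $BfB^{-1}$ with $2g$ in place of $g$, gives a word of length $p\le Cg$ with $|\mathcal{L}(\ad h_{a_1}\cdots\ad h_{a_p}x)|\ge e^{-Cg}$. Up to sign, this number is the coefficient of $t^{p+1}$ in
\[
\psi(t)=\mathcal{L}\Big((e^{-t\ad h_{a_1}}-1)\cdots(e^{-t\ad h_{a_p}}-1)\int_0^te^{-t'\ad h_0}x\,dt'\Big).
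\]
The Taylor coefficients of $\psi$ have absolute sum at most $C^{p+1}$. Lagrange interpolation at equidistant points shows that a polynomial of degree $l$, bounded by 1 on $[0,1]$, has coefficients at most $(4l)^l/l!\le11^l$. We apply this to the Taylor polynomial of $\psi(\tau t)$ of degree $l=p+\lceil g\rceil$, and find
\[
e^{-Cg}\tau^{p+1}\le11^l\Big(\max_{[0,\tau]}|\psi|+C^{p+1}\tau^{l+1}\Big).
\]
For large $g$ the last term contributes less than half of the left side. Hence $|\psi(t)|\ge e^{-Cg}\tau^{p+1}$ for some $t\le\tau$. Multiplying out writes $\psi(t)$ as a sum of $2^p$ terms $\pm\langle\xi,y\rangle$. Each belongs to a subsequence of the segments $e^{th_{a_1}},\dots,e^{th_{a_p}}$, followed by a slot of length $t$. The largest term proves the claim.

\emph{Counting the slots.} We use a determinant doubling argument familiar from sequential estimation \cite{Abbasi}. For the slots made so far, put
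\[
A=\gamma^2+\sum_jy_j\langle y_j,\,\cdot\,\rangle,\qquad Q(f)=\langle f,A^{-1}f\rangle.
\]
We stop when $Q(f)\le e^{-2g}/\gamma^2$ for all $f$ with $\|f\|_\cN\le1$. If some $f$ violates this, let $\xi=\gamma A^{-1}f/\sqrt{Q(f)}$. Then $\langle\xi,A\xi\rangle=\gamma^2$, so $\|\xi\|\le1$, and also $\langle\xi,f\rangle>e^{-g}$. We add the slot given by the claim. By the Cauchy--Schwarz inequality $\langle y,A^{-1}y\rangle\ge1$, so $\det(A/\gamma^2)$ at least doubles.

Suppose that $J=\lceil g^{m+2}\rceil$ slots are added. The duration is at most $CJg\tau\le C/g$, so it stays below 1 throughout. Each $y_j$ is entire, with a uniform bound on any fixed polydisc. By Taylor expansion it is within $\gamma/\sqrt J$ of the space of polynomial generators of degree at most $Cg\log g$, whose dimension is $\nu\le C(g\log g)^m$. The eigenvalues of $A/\gamma^2-1$ beyond the largest $\nu$ therefore sum to at most 1. It follows that
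\[
J\log2\le\log\det(A/\gamma^2)\le1+\nu\log(1+CJ/\gamma^2)\le C(g\log g)^{m+1}.
\]
This is false for large $g$, so the construction stops earlier.

\emph{Choosing the fields.} Take $c_j=\langle y_j,A^{-1}f\rangle$. Then $f-\sum_jc_jy_j=\gamma^2A^{-1}f$ and $\sum_jc_j^2+\gamma^2\|A^{-1}f\|^2=Q(f)$. By the stopping rule,
\[
\Big\|f-\sum_jc_jy_j\Big\|\le e^{-g}\|f\|_\cN,\qquad\sum_j|c_j|\le\sqrt J\,\gamma^{-1}\|f\|_\cN.
\]
For large $C_1$ the fields are allowed, and the remainder in (\ref{dyson}) is below $e^{-g}\|f\|_\cN$. This is (\ref{probeeq}) up to a constant factor, which we remove by running the construction with $2g$.
\epf

By Lemma~\ref{inverse}, both $B^{-1}B_f$ and its inverse $B_f^{-1}B$ are cheap when $g$ is large.

\subsection{Phase gates}
From here to the end of Section~\ref{Iteration}, matrices are written in the eigenbasis of $F(\lambda)$. On small neighbourhoods this changes norms only by constant factors.

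\begin{lemma}\label{phase}
Assume (A) and (B). There are real-analytic coordinates $\mu(\lambda)\in(-1,1)^m$ near $K$, independent of $n$, such that for each level $a$ and each $k\in\mathbb{Z}^m$ the gate $M_{a,k}=\exp(i\,k\cdot\mu\,\kb{a}{a})$ can be implemented with error $Ce^{-n}$ in time $C(n\log n+|k|)$.
\end{lemma}
\pf
Take a probe $B$ with a large fixed $g$. Since $B=1+O(1/g)$, the eigenprojectors $P_j$ of $FB$ are holomorphic and bounded on a neighbourhood that does not depend on $g$. For $l=1,\dots,m$ apply Lemma~\ref{probe} to $f=i\eta\lambda_l(P_1-P_2)$, with a small fixed $\eta>0$. Write $\Lambda_{B_f}\Lambda_B^{-1}=\mathrm{diag}(e^{i\nu_j})$ with small $\nu_j$. All determinants are 1, so $\sum_j\nu_j=0$. First order perturbation theory gives
\[
\nu_1/\eta=\lambda_l+O(e^{-g}+\eta)
\]
on a fixed complex neighbourhood.

By Lemma~\ref{inverse} we can implement $\mathrm{diag}(e^{ik_l\nu_j})$ and its conjugates by permutations. Multiply the $(q-1)!$ conjugates in which level 1 is moved to $a$. Level $a$ acquires the phase $(q-1)!\,k_l\nu_1$, and every other level the phase $-(q-2)!\,k_l\nu_1$. Up to a global phase this is $\exp(ik_l\mu_l\kb{a}{a})$, with $\mu_l=q(q-2)!\,\nu_1$. The product over $l$ is $M_{a,k}$. For $g$ large and then $\eta$ small, $\mu$ is a small multiple of a map that is as close to the identity as we wish, together with its derivative. It is therefore a coordinate system near $K$.
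\epf

\section{Iterative removal of errors}
\label{Iteration}
We expand the error in a Fourier series in $\mu$, in the spirit of \cite{Pryor}, and remove it by an iteration with slowly weakening norms, as in \cite{Moser}. The function $\varphi(t)=t/\log^3(e^3+t)$ increases while $\varphi(t)/t$ decreases, so it is subadditive. For $1\le\sigma\le2$ define
\begin{equation}\label{norm}
\|X\|_\sigma=\inf\sum_{k\in\mathbb{Z}^m}\|X_k\|\,e^{\sigma\varphi(|k|)},
\end{equation}
with the infimum over all expansions $X=\sum_kX_ke^{ik\cdot\mu}$ valid on $K$. This is a Banach algebra norm, and it dominates the supremum norm on $K$. For holomorphic $X$ on any fixed neighbourhood,
\begin{equation}\label{embed}
\|X\|_\sigma\le C\|X\|_{\cN'}.
\end{equation}
To see this, multiply $X$ by a cutoff in $\mu$ that equals 1 on $\mu(K)$, is supported close to it, and has derivatives of order $p$ bounded by $(Cp\log^2(p+1))^p$. Such cutoffs exist because $\sum_p1/(p\log^2(p+1))$ converges \cite[Theorem~1.4.2]{Hormander}. By Cauchy's estimates the product has derivative bounds of the same form, times $\|X\|_{\cN'}$. Integrating by parts about $c|k|/\log^2|k|$ times shows that its Fourier coefficients decay as $\exp(-c|k|/\log^2|k|)$, which gives (\ref{embed}).

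\begin{lemma}\label{step}
There are constants $s_0,c_*>0$ with the following property. Let $s\ge s_0$, $r=\lfloor c_*s/\log s\rfloor$ and $1\le\sigma'<\sigma\le2$, and let $R$ obey $(\sigma-\sigma')\varphi(R)\ge2r$. If $E$ takes values in $\su$ and $\|E\|_\sigma\le e^{-s}$, then
\[
e^E=We^{E'},\qquad\|E'\|_{\sigma'}\le e^{-s-r}.
\]
Here $E'$ takes values in $\su$, and $W$ is a product of at most $C(1+R/r)^m$ cheap gates and gates $M_{a,k}$ with $|k|\le R$.
\end{lemma}
\pf
Choose an expansion of $E$ with traceless coefficients, $E_{-k}=-E_k^\dagger$, and weighted sum (\ref{norm}) at most $4e^{-s}$. Its part with $|k|>R$ has $\sigma'$-norm at most $4e^{-s-2r}$. The rest is a sum of at most $q^2$ terms of the forms
\[
p\,\kb{a}{a'}-\bar p\,\kb{a'}{a}\qquad\mbox{and}\qquad ip\,(\kb{a}{a}-\kb{a'}{a'}),
\]
where $p$ is a trigonometric polynomial with weighted sum at most $Ce^{-s}$, real in the second case. Fix $\cN$ on which $\mu$ is holomorphic and bounded. We use the probe with $g=s/(4C_1\log s)$, which accepts all generators with $\|f\|_\cN\le e^{-s/4}$.

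First consider a term $X$ of the first form, allowing $p$ any weighted sum $\beta\le Ce^{-s/2}$. Divide its frequencies into at most $C(1+R/r)^m$ cubes of side $r$. In a given cube let $k_0$ be a frequency of smallest norm, and let $\beta_0$ be the absolute sum of the coefficients. The part of $X$ in this cube is $M_{a,k_0}fM_{a,k_0}^{-1}$, where $f$ is a generator with frequencies of size $O(r)$. Thus $\|f\|_\cN\le e^{Cr}\beta_0\le e^{-s/4}$. By (\ref{probeeq}) and (\ref{embed}), the gate
\[
M_{a,k_0}\,B^{-1}B_f\,M_{a,-k_0}
\]
equals 1 plus this part of $X$, with an error of $\sigma$-norm at most $Ce^{Cr-g}\beta_0e^{\sigma\varphi(|k_0|)}$. The weight appears only once, because the conjugation multiplies each matrix element by 1 or by $e^{\pm ik_0\cdot\mu}$. The numbers $\beta_0e^{\sigma\varphi(|k_0|)}$ sum to at most $\beta$. Hence the product $W_X$ over the cubes obeys
\begin{equation}\label{offdiag}
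\|W_X-1-X\|_\sigma\le C\beta(e^{Cr-g}+\beta)\le\beta e^{-3r},
\end{equation}
if $c_*$ is small and $s_0$ is large. The exact inverse of $W_X$ is a product of the same kind.

For a term of the second form we use a balanced group commutator, as in the Solovay--Kitaev construction \cite{Dawson}. The term equals $[X,Y]$ with
\[
\fl\qquad X=\frac12e^{s/2}p\,(\kb{a}{a'}-\kb{a'}{a}),\qquad Y=ie^{-s/2}(\kb{a}{a'}+\kb{a'}{a}).
\]
Both are covered by (\ref{offdiag}), and so
\[
\fl\qquad W_XW_YW_X^{-1}W_Y^{-1}=1+[W_X-1,W_Y-1]W_X^{-1}W_Y^{-1}=1+[X,Y]+O(e^{-s-3r}).
\]

Let $W$ be the product of the gates for all terms. It lies in $SU(q)$, and $\|W-1-E\|_{\sigma'}\le Ce^{-s-2r}$. The power series $E'=\log(W^{-1}e^E)$ then has $\sigma'$-norm at most $Ce^{-s-2r}\le e^{-s-r}$.
\epf

\noindent\emph{Proof of Proposition~\ref{prop}.}
Let $G=e^f$. By (\ref{embed}) there is a fixed integer $N_0$ such that $E=f/N_0$ has norm at most $e^{-s_0}$ for $\sigma=2$. It suffices to implement $e^E$ and repeat the pulse $N_0$ times.

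Apply Lemma~\ref{step} repeatedly, replacing $s$ by $s+r$, until $s\ge n$. Each round multiplies $s$ by at least $1+c/\log n$, so at most $J=\lceil C\log^2n\rceil$ rounds are needed. We lower $\sigma$ by $1/J$ in each round. For large $n$ the choice $R=54Jr\log^3n$ is then admissible, since $\log(e^3+R)\le3\log n$. It gives
\[
R/r\le C\log^5n,\qquad R\le Cn\log^4n.
\]
Altogether there are at most $C(\log n)^{5m+2}$ factors. Each takes a time at most $Cn\log^4n$ and has error at most $Ce^{-n}$, and the final remainder $e^{E'}$ is within $e^{-n}$ of the identity. The total error is below $e^{-n/2}$ for large $n$. Taking $n=\lceil2b\rceil$ gives (\ref{upper}).
\epf

\section{Ensemble qubits}
\label{Ensemble}
\subsection{The upper bound}
We now verify (A) and (B) for the ion (\ref{ion}) with resolved lines. The operator $\ad D$ multiplies $\kb{k}{j}$ by $\omega_{kj}$, and these numbers are distinct. At each $\lambda$, polynomials in $\ad D$ therefore extract every $\kb{k}{j}$ from $V$ and every $\kb{j}{k}$ from $V^\dagger$. These matrices generate $\slq$. If there are $\nu$ lines, consider the spectral moments
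\begin{equation}\label{moments}
\trc\big(V^\dagger(\ad D)^lV\big)=\sum_{k,j}v_{kj}^2\,\omega_{kj}^l,\qquad l=0,\dots,2\nu-1.
\end{equation}
They are combinations of traces of words, because $\trc(\ad X\ad Y)=2q\trc(XY)$. By the Vandermonde determinant they fix the positions and weights of the lines, and the disjoint sets $I_{kj}$ tell which line is which. Their Jacobian with respect to positions and weights is a confluent Vandermonde matrix with nonzero column factors, and is invertible. This proves (A).

For (B) take $F=e^{-i\tau D}$ with $\tau$ small. The energies are distinct, and the eigenbasis is the bare basis. We exchange levels by chirped pulses, as in \cite{Leghtas,Liang}. Cover $I_{kj}$ by the interiors of finitely many disjoint closed intervals that meet no other line set. Let $\omega(\theta)$ run linearly through one of them, let $P$ project onto the excited levels, and put
\[
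H(\theta)=D-\omega(\theta)P+w\,\theta(1-\theta)(V+V^\dagger),
\]
with $w>0$ small. Only the levels $j$ and $k$ can approach each other. When the other levels are eliminated, their coupling is $w\theta(1-\theta)(v_{kj}e^{i\beta_{kj}}+O(w))$, which is nonzero for $0<\theta<1$. At the end points they are off resonance. The spectrum is thus simple for all $\theta\in[0,1]$ and $\lambda\in K$, with a uniform gap by compactness.

A phase-continuous succession of tones, with frequencies $\omega(\theta_l)$ and amplitudes $w\theta_l(1-\theta_l)$, realizes the product of the matrices $e^{-i\tau H(\theta_l)}$ up to a diagonal factor. Lemma~\ref{adiabatic} applies for small $\tau$. Since the order of the eigenvalues is preserved, the resulting cheap gate exchanges $j$ and $k$ if $\omega_{kj}$ lies in the interval, and is diagonal otherwise. Sweeping all the intervals exchanges $j$ and $k$ for every ion. These exchanges generate all permutations. This proves (B), and hence (\ref{upper}).

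\subsection{The lower bound}
The argument is a continuous-time counterpart of the degree bound in \cite{Low}. Let $K$ contain the ions with a fixed $D$ and couplings $aV$, where $0<a_-\le a\le a_+$ and $a_-<a_+$. Choose $j\ne l$ with $p=|G_{lj}|^2>0$. For any pulse of duration $T$, the function
\[
\chi(a)=U_{lj}(a)\,\overline{U_{lj}(\bar a)}-p
\]
is entire. We have $\chi(0)=-p$, and $|\chi|\le2\varepsilon$ on $[a_-,a_+]$. Since $\|U(a)\|\le\exp(|\mathrm{Im}\,a|\,\Omega\|V\|T)$, we also have $|\chi|\le2\exp(4a_+\Omega\|V\|T)$ on the disc $|a|\le2a_+$. Let $\kappa\in(0,1)$ be the harmonic measure of $[a_-,a_+]$, seen from 0, in the disc slit along this interval. As $\log|\chi|$ is subharmonic, $p\le2\varepsilon^\kappa\exp(4a_+\Omega\|V\|T)$. That is,
\begin{equation}
T\ge\frac{\kappa b-\log(2/p)}{4a_+\Omega\|V\|}.
\end{equation}
This completes the proof of Theorem~\ref{main}. Only one matrix element was used, so the bound persists when the gate is tested on the two qubit levels alone.

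\section{Scalability}
\label{Scalability}
In a register of interacting ions many transitions coincide, and two-ion levels such as $|01\rangle$ and $|10\rangle$ may be degenerate. The chirps used above then need not keep the spectrum simple. For small spreads they can be replaced by a general construction.

\begin{theorem}\label{local}
Consider any system (\ref{general}). Suppose that the $h_a$ generate $\su$ at $\lambda_0$. Suppose also that there is no direction $\delta\ne0$ for which $\partial_\delta h_a=[Y,h_a]$ at $\lambda_0$, with one $Y\in\su$ for all $a$. Then there is a closed ball $K$ around $\lambda_0$, independent of $\varepsilon$, on which (\ref{upper}) holds for every target.
\end{theorem}
The second hypothesis says that no parameter error is merely a change of basis. Such an error conjugates every propagator alike, whatever the pulse, as is discussed in \cite{Chen}.

\pf
Suppose that $\partial_\delta$ annihilates the traces of all words at $\lambda_0$. If a Lie polynomial $Z$ in the $h_a$ vanishes at $\lambda_0$, then $0=\partial_\delta\trc((\ad Z)w)=\trc((\ad\partial_\delta Z)w)$ for every word $w$. The words span all operators, so $\partial_\delta Z=0$. Hence $Z(\lambda_0)\mapsto\partial_\delta Z(\lambda_0)$ is a well defined derivation of $\su$. Every derivation of $\su$ is inner, so $\delta=0$. Finitely many traces therefore have injective differential at $\lambda_0$. After numbering the controls so that $H_1(\lambda_0)\ne0$, condition (A) holds on a small ball.

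For (B) we work first at $\lambda_0$ and use two consequences of the Lie algebra condition \cite{Jurdjevic}. Every element of $SU(q)$ is a product of factors $e^{th_a}$ with $t\ge0$. Moreover, some product of $d$ such factors has full rank as a function of its durations, at a point $t\in(0,\infty)^d$. Start with the latter product, and append segments so that the powers of the total propagator $F$ are dense in a maximal torus.

An element of $SU(q)$ with distinct eigenvalues has unique eigenphases with $\phi_1>\dots>\phi_q>\phi_1-2\pi$ and $\sum_j\phi_j=0$, and these vary continuously. This labels its eigenlines. Given a permutation, choose $p\ge2$ such that $F^p$ is close to the matrix obtained from $F$ by permuting its eigenvalues accordingly. Then $F^p$ has the same eigenlines as $F$, with permuted labels. Continuation along \emph{any} path from $F$ to $F^p$ with distinct eigenvalues performs the required permutation.

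To obtain such a path of pulses, apply the pulse $F$ with its first $d$ durations changed to $t+\theta(1-\theta)y$, for a small $y\in\mathbb{R}^d$. Follow it by $p-1$ copies of the pulse $F$ with all durations multiplied by $\theta$. The propagator $\Phi_y(\theta)$ is entire in $\theta$ and runs from $F$ to $F^p$. For $0<\theta<1$ it has full rank in $y$. The elements of $SU(q)$ with a repeated eigenvalue form finitely many submanifolds of codimension at least three. By the parametric transversality theorem, the path avoids them for almost every small $y$.

Fix one such path for each permutation. The eigenvalues stay distinct along all of them for $\lambda$ in a small ball, on which $F(\lambda)$ also has an analytic eigenbasis. The end points $F(\lambda)$ and $F(\lambda)^p$ have exactly the same eigenlines for every $\lambda$ in the ball. Lemma~\ref{adiabatic} now gives (B), and Proposition~\ref{prop} applies.
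\epf

Consider any fixed number of ions (\ref{ion}) in a common field, with dipole-dipole interactions $J_{\alpha\alpha'}P_\alpha P_{\alpha'}$, where the shifts $J_{\alpha\alpha'}$ are uncertain too. The lines of ion $\alpha$ lie at $\omega^{\alpha}_{kj}+\sum_{\alpha'\in S}J_{\alpha\alpha'}$, with $S$ the set of other ions that are excited. Suppose that all these frequencies are distinct at $\lambda_0$. Polynomials in $\ad H_0$ then split the total $V$ into the operators $\kb{k}{j}_\alpha$ times the projector onto the pattern $S$. Sums of these and their adjoints generate all traceless single-ion operators, and they include $\kb{k}{j}_\alpha P_{\alpha'}$. The products of traceless operators on two ions form an irreducible space under single-ion operations. We thus obtain all traceless two-ion operators, and these generate the full Lie algebra.

The moments (\ref{moments}), formed for the whole register, are unchanged by a change of basis. By the Vandermonde argument they are stationary only if every line position and weight is stationary, and this forces $\delta=0$. Theorem~\ref{local} therefore applies to arbitrary entangling gates. The shifts need not be large enough to give a blockade.

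\section{Concluding remarks}
\label{Summary}
Robust gates on a multi-level ensemble with resolved lines require a time $[\log(1/\varepsilon)]^{1+o(1)}$, and the same duration suffices for small registers with small parameter spreads. This also bounds the effect of decoherence. Add a Lindblad dissipator of diamond norm at most $\gamma\Omega$. By Duhamel's formula the gate then has diamond-norm error at most $2\varepsilon+\gamma\Omega T$. Choosing $\varepsilon=\gamma$ gives a total error of at most $\gamma[\log(1/\gamma)]^{1+o(1)}$ as $\gamma\to0$. Static randomness and unwanted transitions thus leave no error floor, and they cost at most about one logarithmic factor.

The result concerns scaling. The constants have not been estimated, and they depend on the number of levels and on the line separations. No claim is made that these pulses outperform those of \cite{Yan,Kinos} at present coherence times. The waveform is assumed exact apart from the static parameters in $\lambda$. The probes contain segments that shrink as $\varepsilon\to0$, which is why the $b^m$ lower bound in \cite{Chen}, proved for a particular target and calls of fixed duration, does not apply. In a crystal such segments would also reach ions outside the spectral pit, which are not part of our model. It remains open what the optimal duration is at a fixed bandwidth, and whether the powers of $\log b$ in (\ref{upper}) can be removed.

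\end{document}
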